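\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\title[Rigidity of rotating patches near the Rankine vortex]{A short proof of the rigidity of rotating vortex patches near the Rankine vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Y.~Huang: a simply connected rotating vortex patch that is close in area to the unit disk, and whose angular velocity is close to $\frac14$, is a disk or a Kirchhoff ellipse. We compare the patch with the ellipse defined by the second-order Taylor polynomial of its relative stream function. An exact identity and Parseval's formula show that the two coincide. No bifurcation theory and no boundary regularity estimates are used.
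\end{abstract}

\maketitle

\section{Introduction}

We consider the incompressible Euler equations in the plane $\R^2=\mathbb{C}$, written for the vorticity:
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad \nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
Yudovich \cite{Yu} proved that initial data in $L^1\cap L^\infty$ give a unique global solution, which is transported by a flow $X_t$ of area-preserving homeomorphisms. In particular, the characteristic function of a bounded set remains a characteristic function, called a vortex patch. Little is known about the long-time behavior of general patches, and a natural first task is to classify those that move rigidly.

\subsection{V-states and the main results}
A bounded measurable set $\cD$ of positive area is a \emph{V-state} with angular velocity $\Omega$ and center $x_0$ if the flow of the solution with initial vorticity $\chi_{\cD}$ satisfies
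\begin{equation}\label{Vstate}
X_t(\cD)=x_0+e^{i\Omega t}(\cD-x_0)\qquad\text{for all }t.
\end{equation}
No regularity of $\partial\cD$ is assumed. If $\cD$ is the support of $\chi_{\cD}$, it makes no difference to require \eqref{Vstate} only up to null sets, as in the weak formulation, because $X_t$ carries supports to supports.

The \emph{relative stream function}, defined up to an additive constant, is
\[
\Psi(x)=N_{\cD}(x)-\frac{\Omega}{2}|x-x_0|^2+\text{const},
\qquad N_A(x):=\frac1{2\pi}\int_A\ln|x-y|\,dy .
\]
It is of class $C^1$, and $\nabla^\perp\Psi$ is the velocity in the rotating frame. Thus \eqref{Vstate} says that \emph{the flow of $\nabla^\perp\Psi$ preserves $\cD$}. For a domain bounded by a smooth closed curve, this is the familiar condition that $\Psi$ be constant on $\partial\cD$.

A disk (the Rankine vortex) is a V-state for every $\Omega$. Kirchhoff found that an ellipse with semi-axes $a,b$ is a V-state with $\Omega=ab/(a+b)^2$; see \cite{La}. For each $m\ge3$, a branch of $m$-fold symmetric V-states bifurcates from the disk at $\Omega=\frac{m-1}{2m}$. This is due to Burbea \cite{Bu} and Hmidi, Mateu and Verdera \cite{HMV}; see also \cite{CCG,HMW}.

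On the side of rigidity, the works of Fraenkel \cite{Fr}, Hmidi \cite{Hm} and G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} show that a sufficiently regular simply connected V-state with $\Omega\notin(0,\frac12)$ is a disk. A recent account is \cite{Hm26}. Inside the interval $(0,\frac12)$, Huang \cite{Hu} classified the V-states near the disk with $\Omega$ near $\frac14$, first in the $C^{1,\frac12}$ topology and then in the $L^1$ topology. We give a simpler proof of both results. For the first, uniform closeness is enough.

\begin{theorem}\label{graph}
Let $\cD$ be a V-state enclosed by a continuous curve $r=R(\theta)$ on which $\Psi$ is constant. Suppose that
\[
\|R-1\|_{L^\infty(\T)}\le\delta,\qquad \Big|\Omega-\frac14\Big|\le\delta .
\]
If $\delta$ is smaller than an absolute constant, then $\cD$ is a disk or an ellipse.
\end{theorem}

The second result is the main theorem of Huang's paper, \cite[Theorem 1.2]{Hu}.

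\begin{theorem}\label{main}
Let $\cD$ be a bounded, simply connected V-state such that
\begin{equation}\label{hyp}
\Big|\int_{\cD}x\,dx\Big|\le\delta,\qquad \Big|\Omega-\frac14\Big|\le\delta,\qquad |\cD\triangle\bD|\le\delta .
\end{equation}
If $\delta$ is smaller than an absolute constant, then $\cD$ is a disk or an ellipse.
\end{theorem}

The proof in \cite{Hu} differentiates the contour equation in H\"older spaces, obtains a reflection symmetry by a Lyapunov--Schmidt reduction, and applies the Crandall--Rabinowitz theorem. To reach that setting it bounds the diameter of the patch and proves a $C^{1,\frac12}$ estimate for its boundary. We need none of these steps.

Instead we let $Q$ be the second-order Taylor polynomial of $\Psi$ at the origin and compare $\cD$ with the ellipse $E=\{Q<0\}$. The potential of $E$ is quadratic inside $E$. Consequently, on $\partial E$ the function $\Psi$ equals the potential of $\chi_{\cD}-\chi_E$ with its terms of degree $0$, $1$ and $2$ removed. If $h$ is the radial gap between the two boundaries, then to leading order one side of this identity has $L^2$ norm $\frac14\|h\|$, while the other has norm at most $\frac16\|h\|$. Hence $h=0$.

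Several ingredients come from earlier work. The gradient estimate of Lemma \ref{gradient}, and its use to write the boundary as a graph, follow \cite[Section 3]{Hu}. Identifying an unknown set by comparing it with an ellipsoid goes back to Dive \cite{Di}; see \cite{EW} for a modern version. Subtracting a Taylor polynomial from the Newtonian kernel is a standard device, used for instance in the theory of null quadrature domains \cite{KM}. The numbers $\frac14-\frac1{2n}$ behind the last step express Kelvin's dispersion relation \cite{La}, and spectral information of this kind underlies the stability theory of \cite{WP,Ta}. The contribution of this note is the choice of $E$ and the resulting identity \eqref{identity}, which we have not seen applied to V-states.

\begin{remark}\label{other}
The same proof works with $\frac14$ replaced by any $\Omega_0\in(0,\frac12)$ that is not of the form $\frac{m-1}{2m}$ with $m\ge3$, and with $\delta$ depending on $\Omega_0$. The changes are listed at the end of Section \ref{sec3}. For $\Omega_0\ne\frac14$ only disks occur, as stated in \cite[Remark 1.2]{Hu}. At the excluded values the conclusion fails because of Burbea's branches, which we do not study here.
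\end{remark}

\begin{remark}\label{center}
If $\Omega\neq0$, then $x_0$ is the centroid of $\cD$. Indeed, the Biot--Savart kernel is odd, so $\frac{d}{dt}\int_{X_t(\cD)}x\,dx=\int_{X_t(\cD)}u\,dx=0$. The centroid therefore stays fixed, while by \eqref{Vstate} it rotates about $x_0$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec2} contains the comparison with an ellipse and proves Theorem \ref{graph}. In Section \ref{sec3} we show that the patch in Theorem \ref{main} is enclosed by a nearly circular streamline, so that Theorem \ref{graph} applies. The appendix recalls the proof of the classical fact about the potential of an ellipse.

\subsection{Notations}
\begin{itemize}
\item $B_\rho$ is the open disk of radius $\rho$ about the origin, $\bD=B_1$, and $(r,\theta)$ are polar coordinates.
\item $|A|$ is the area of a set $A$, and $\triangle$ is the symmetric difference.
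\item $\T=\R/2\pi\mathbb{Z}$, $\|\cdot\|$ is the norm of $L^2(\T)$, and $(g*h)(\theta)=\int_\T g(\theta-\varphi)h(\varphi)\,d\varphi$.
\item $C$ is an absolute constant. We write $o(1)$ for a quantity that tends to $0$ as $\delta\to0$, uniformly in the patch and in all variables.
\end{itemize}

\section{Comparison with an ellipse and the proof of Theorem \ref{graph}}\label{sec2}

The unit disk, rotating with angular velocity $\frac14$, has the relative stream function
\[
\Psi_0=N_{\bD}-\frac{r^2-1}{8}=
\begin{cases}
\frac18(r^2-1), & r\le1,\\[2pt]
\frac12\ln r-\frac18(r^2-1), & r\ge1.
\end{cases}
\]
On the unit circle, $\Psi_0=0$ and $\partial_r\Psi_0=\frac14$.

\begin{lemma}\label{gradient}
If a V-state satisfies \eqref{hyp}, then $\nabla\Psi=\nabla\Psi_0+o(1)$ on $B_2$.
\end{lemma}

\begin{proof}
We have $\nabla\Psi-\nabla\Psi_0=\nabla(N_{\cD}-N_{\bD})-(\Omega-\frac14)x+\Omega x_0$, and $x_0=o(1)$ by Remark \ref{center}. Among sets of given area, the integral of $|x-y|^{-1}$ in $y$ is largest for the disk centered at $x$. Hence
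\[
|\nabla(N_{\cD}-N_{\bD})(x)|\le\frac1{2\pi}\int_{\cD\triangle\bD}\frac{dy}{|x-y|}\le\sqrt{\delta/\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
The hypotheses imply \eqref{hyp} with $C\delta$ in place of $\delta$. Choose the additive constant so that $\Psi=0$ on $\partial\cD$. Since $\Psi_0=o(1)$ there, Lemma \ref{gradient} gives $\Psi=\Psi_0+o(1)$ in $C^1(B_2)$.

\smallskip
\noindent\emph{Step 1: the ellipse.}
On $B_{1/2}\subset\cD\cap\bD$, the function $\Psi-\Psi_0-(\frac18-\frac\Omega2)|x|^2$ is harmonic and $o(1)$, so its first and second derivatives at the origin are $o(1)$. Let $Q$ be the second-order Taylor polynomial of $\Psi$ at the origin. Its coefficients therefore differ by $o(1)$ from those of $\frac18(|x|^2-1)$. Thus
\[
E:=\{Q<0\}
\]
is an ellipse (possibly a disk), enclosed by a curve $r=S(\theta)$ with $S=1+o(1)$. We will show that $h:=R-S$ vanishes.

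\smallskip
\noindent\emph{Step 2: an exact identity.}
For complex $z\ne1$, put
\[
K(z)=\frac1{2\pi}\Big(\ln|1-z|+\operatorname{Re}z+\frac12\operatorname{Re}z^2\Big).
\]
For $y\neq0$, the function $x\mapsto K(x/y)$ is $\frac1{2\pi}\ln|x-y|$ minus its second-order Taylor polynomial at $x=0$. Since $\chi_{\cD}-\chi_E$ vanishes on $B_{1/2}$, the function
\[
H(x):=\int_{\R^2}K(x/y)\,(\chi_{\cD}-\chi_E)(y)\,dy
\]
is $O(|x|^3)$ at the origin, and it differs from $N_{\cD}-N_E$ by a polynomial of degree at most two. Hence $\Psi-Q-H$ differs from $N_E$ by such a polynomial. By Lemma \ref{newton}, $\Psi-Q-H$ is itself a polynomial of degree at most two on $\overline E$. It is $O(|x|^3)$ at the origin, so it vanishes on $\overline E$. As $Q=0$ on $\partial E$, we obtain
\begin{equation}\label{identity}
\Psi\big(S(\theta)e^{i\theta}\big)=H\big(S(\theta)e^{i\theta}\big)\qquad\text{for all }\theta\in\T .
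\end{equation}

\smallskip
\noindent\emph{Step 3: the two sides of \eqref{identity}.}
We know that $\Psi(R(\theta)e^{i\theta})=0$, and that $\partial_r\Psi=\frac14+o(1)$ between the two curves. By the mean value theorem,
\begin{equation}\label{left}
\Psi\big(S(\theta)e^{i\theta}\big)=-\Big(\frac14+o(1)\Big)h(\theta).
\end{equation}
In polar coordinates, with an oriented inner integral, the right side of \eqref{identity} is
\[
H\big(S(\theta)e^{i\theta}\big)=\int_\T\int_{S(\varphi)}^{R(\varphi)}sK\Big(\frac{S(\theta)}{s}\,e^{i(\theta-\varphi)}\Big)\,ds\,d\varphi .
\]
Let $\varepsilon=\max(\|R-1\|_{L^\infty},\|S-1\|_{L^\infty})=o(1)$, and set
\[
k(t)=K(e^{it}),\qquad 
m_\varepsilon(t)=\sup_{|r-1|,\,|s-1|\le\varepsilon}\Big|sK\Big(\frac rs\,e^{it}\Big)-k(t)\Big| .
\]
Replacing the integrand by $k(\theta-\varphi)$ gives
\begin{equation}\label{right}
\big|H\big(S(\theta)e^{i\theta}\big)-(k*h)(\theta)\big|\le (m_\varepsilon*|h|)(\theta).
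\end{equation}
For each $t\ne0$ we have $m_\varepsilon(t)\to0$ as $\varepsilon\to0$. Moreover $|\sin t|\le|1-\rho e^{it}|\le3$ for $0\le\rho\le2$, so $m_\varepsilon(t)\le C(1+|\ln|\sin t||)$ when $\varepsilon\le\frac14$. By dominated convergence, $\|m_\varepsilon\|_{L^1(\T)}=o(1)$. Combining \eqref{identity}, \eqref{left} and \eqref{right} with Young's inequality yields
\begin{equation}\label{linear}
\Big\|\frac14h+k*h\Big\|\le o(1)\,\|h\| .
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.}
The Fourier series $\ln|1-e^{it}|=-\sum_{n\ge1}\frac{\cos nt}{n}$ gives
\[
k(t)=-\frac1{2\pi}\sum_{n\ge3}\frac{\cos nt}{n}.
\]
So convolution with $k$ annihilates $e^{in\theta}$ for $|n|\le2$ and multiplies it by $-\frac1{2|n|}$ for $|n|\ge3$. By Parseval's formula, $\|k*h\|\le\frac16\|h\|$. Now \eqref{linear} gives
\[
\Big(\frac14-\frac16\Big)\|h\|\le o(1)\,\|h\| .
\]
For small $\delta$ this forces $h=0$, that is, $\partial\cD=\partial E$.
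\end{proof}

\section{Streamlines near the unit circle and the proof of Theorem \ref{main}}\label{sec3}

Theorem \ref{main} follows at once from Theorem \ref{graph} and the next statement.

\begin{theorem}\label{streamline}
Let $\cD$ be a bounded, simply connected V-state satisfying \eqref{hyp}, with $\delta$ small. Then $\cD$ is enclosed by a continuous curve $r=R(\theta)$ on which $\Psi$ is constant, and $R=1+o(1)$.
\end{theorem}

\begin{proof}
Choose the additive constant so that $\Psi(1,0)=0$. By Lemma \ref{gradient}, $\Psi=\Psi_0+o(1)$ in $C^1(B_2)$. On the closed annulus $\mathcal A=\{\frac34\le r\le\frac54\}$ we have $\partial_r\Psi_0>\frac1{12}$. Put $\tau=\frac1{50}$. For small $\delta$ it follows that $\partial_r\Psi>\frac1{12}$ on $\mathcal A$, that $\Psi<-\tau$ on its inner circle, and that $\Psi>\tau$ on its outer circle. So for $|c|\le\tau$ the set $\Gamma_c=\mathcal A\cap\{\Psi=c\}$ is a closed curve $r=R_c(\theta)$ in the interior of $\mathcal A$. The function $R_c(\theta)$ is continuous in $(c,\theta)$ and increasing in $c$. Let $U_c=\{r<R_c(\theta)\}$.

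A trajectory of $\nabla^\perp\Psi$ that starts on $\Gamma_c$ stays on $\Gamma_c$. It covers the whole curve, because $\dot\theta=\partial_r\Psi/r\ge\frac1{15}$. Since the flow preserves $\cD$, the curve $\Gamma_c$ is either contained in $\cD$ or disjoint from it. In the first case $U_c\subset\cD$, since $\cD$ is simply connected. In the second case the connected set $\cD$ lies on one side of $\Gamma_c$. This must be the inner side, because $B_{3/4}\subset U_c$ and $|\bD\setminus\cD|\le\delta$. Thus
\begin{equation}\label{dichotomy}
U_c\subset\cD\quad\text{or}\quad\cD\subset U_c\qquad\text{for every }c\in[-\tau,\tau].
\end{equation}

Fix $\eta\in(0,\tau)$. We have $R_{\pm\eta}=\rho_\pm+o(1)$, where $\rho_-<1<\rho_+$ are the radii in $\mathcal A$ at which $\Psi_0=\pm\eta$. For small $\delta$, the bound $|\cD\triangle\bD|\le\delta$ therefore rules out both $\cD\subset U_{-\eta}$ and $U_\eta\subset\cD$. Hence
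\[
c_*:=\sup\{c\in[-\tau,\tau]:U_c\subset\cD\}
\]
lies in $[-\eta,\eta]$. By \eqref{dichotomy}, $U_c\subset\cD$ for $c<c_*$ and $\cD\subset U_c$ for $c>c_*$. Letting $c\to c_*$ gives $U_{c_*}\subset\cD\subset\overline{U_{c_*}}$, so we may take $R=R_{c_*}$. Finally, $R_{-\eta}\le R\le R_\eta$, and $\rho_\pm\to1$ as $\eta\to0$. Therefore $R=1+o(1)$.
\end{proof}

\begin{proof}[Proof of Remark \ref{other}]
Take $\Psi_0=N_{\bD}-\frac{\Omega_0}2(r^2-1)$, whose radial derivative on the unit circle is $\kappa=\frac12-\Omega_0>0$. In the proof of Theorem \ref{streamline}, use an annulus so thin that $\partial_r\Psi_0>0$ on it, and a correspondingly small $\tau$. In Section \ref{sec2}, the polynomial $Q$ is now close to $\frac\kappa2(|x|^2-1)$, and \eqref{linear} becomes $\|\kappa h+k*h\|\le o(1)\|h\|$. The Fourier multipliers on the left are $\kappa$ for $|n|\le2$ and $\kappa-\frac1{2|n|}$ for $|n|\ge3$. By the assumption on $\Omega_0$ they are bounded away from zero, so again $h=0$. By Kirchhoff's formula, a noncircular ellipse close to $\bD$ has $\Omega=\frac14+o(1)$. It is therefore excluded when $\Omega_0\ne\frac14$.
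\end{proof}

\section{Appendix}

The following fact is classical. We include the usual argument with chords, which goes back to Newton.

\begin{lemma}\label{newton}
Let $Q$ be a polynomial of degree two whose quadratic part $q$ is positive definite, and suppose that $E=\{Q<0\}$ is nonempty. Then $N_E$ agrees on $\overline E$ with a polynomial of degree at most two.
\end{lemma}

\begin{proof}
Fix $x\in E$ and let $v=(\cos\alpha,\sin\alpha)$. The line $t\mapsto x+tv$ meets $\partial E$ at the two roots $t_-<0<t_+$ of $Q(x)+t\,v\cdot\nabla Q(x)+t^2q(v)$. Using polar coordinates about $x$ and pairing opposite directions, we get
\begin{align*}
\nabla N_E(x)=\frac1{2\pi}\int_E\frac{x-y}{|x-y|^2}\,dy
&=-\frac1{2\pi}\int_0^\pi(t_++t_-)\,v\,d\alpha\\
&=\frac1{2\pi}\int_0^\pi\frac{v\cdot\nabla Q(x)}{q(v)}\,v\,d\alpha .
\end{align*}
The last expression is affine in $x$. This proves the claim on $E$, and by continuity on $\overline E$.
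\end{proof}

\end{document}
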